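\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{Weak mixing and reversibility in the disc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37E30, 37E45, 37B40, 37A25}
\keywords{Reversible maps; pseudo-rotations; weak mixing; topological entropy}

\begin{abstract}
Let $f$ be a homeomorphism of the disc which is conjugate to its inverse by an involution. If $f$ is topologically weakly mixing, then it has positive topological entropy. When $f$ is smooth and preserves area, one symmetric weakly mixing set with more than one point is enough. We also show that a weakly mixing smooth pseudo-rotation is never smoothly conjugate to its inverse.
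\end{abstract}

\maketitle

\section{Introduction}

It has been known since the work of Anosov and Katok \cite{AK70} that an area preserving diffeomorphism of the disc $D^2$ can be weakly mixing and still have entropy zero. The examples are \emph{pseudo-rotations}: they preserve orientation and area, and have exactly one periodic point in the interior. They exist for every Liouville rotation number \cite{FS05}. Fayad and Katok \cite{FK04} asked whether entropy zero is compatible with mixing itself (see also \cite[Questions 10 and 11]{FKr18}). Bramham \cite{Bra15} excluded mixing for pseudo-rotations with a sufficiently Liouville rotation number. Avila, Fayad, Le Calvez, Xu and Zhang \cite{AFLXZ20} excluded it for non-Brjuno rotation numbers and for all real analytic pseudo-rotations. On the other hand, mixing pseudo-rotations of class $C^\infty$ have just been constructed \cite{Mix26}, so that no obstruction holds in general.

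Can such behaviour occur in the presence of a time reversal symmetry? We say that an involution $R$ \emph{reverses} $f$ if $RfR=f^{-1}$. This symmetry is shared by many return maps of classical mechanics, and its use in the search for periodic orbits goes back to Birkhoff \cite{Bir15}; see also Devaney \cite{Dev76} and, for area preserving maps of the disc and the annulus, Kang \cite{Kan18}. To our knowledge, its effect on the problem of Fayad and Katok has not been studied. We settle the reversible case of that problem, for topological entropy. The obstruction already applies to weak mixing, and it needs no arithmetic condition.

\begin{thm}\label{main}
Let $M$ be $D^2$ or $S^2$, and let $f$ be a homeomorphism of $M$ with topological entropy zero which is reversed by an involution $R$. If $M=S^2$, assume that $R$ reverses orientation.
\begin{enumerate}
\item The map $f$ is not topologically weakly mixing.
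\item Suppose that $f$ is an area preserving $C^\infty$ diffeomorphism. If $\Lambda$ is a non-empty closed set with $f(\Lambda)=R(\Lambda)=\Lambda$ on which $f$ is topologically weakly mixing, then $\Lambda$ is a single point.
\end{enumerate}
\end{thm}

In the situation of (2), a weakly mixing invariant probability measure whose support is preserved by $R$ is therefore a Dirac mass. For pseudo-rotations we can exhibit the eigenfunction, and in the smooth case the symmetry need not be an involution.

\begin{thm}\label{pseudo}
Let $f$ be a pseudo-rotation of $D^2$ with interior fixed point $o$, and let $A=\operatorname{int}(D^2)\setminus\{o\}$.
\begin{enumerate}
\item If $f$ is reversed by an involution, there are an irrational number $\alpha$ and a continuous map $H:A\to\RR/\ZZ$ such that $H\circ f=H+\alpha$.
\item If $f$ is a topologically weakly mixing $C^\infty$ diffeomorphism, no $C^\infty$ diffeomorphism of $D^2$ conjugates $f$ to $f^{-1}$.
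\end{enumerate}
\end{thm}

In particular, none of the smooth weakly mixing or mixing pseudo-rotations mentioned above is smoothly conjugate to its inverse. The next statement shows that Theorem~\ref{main} is sharp in two respects: on the sphere the condition on $R$ is needed, and weak mixing cannot be replaced by transitivity.

\begin{prop}\label{examples}
There are area preserving $C^\infty$ diffeomorphisms $f_1,f_2$ of $S^2$, with topological entropy zero, such that:
\begin{enumerate}
\item $f_1$ is topologically weakly mixing and is reversed by a half-turn;
\item $f_2$ is reversed by a reflection, and $f_2^m$ is transitive for all $m\geq1$.
\end{enumerate}
\end{prop}

Our proof starts from the invariant annuli found in entropy zero by Franks and Handel \cite{FH12} and by Le Calvez and Tal \cite{LT18}. As Birkhoff observed, a line of symmetry meets its iterates only at periodic points. On smaller and smaller annuli these iterates are thus disjoint, and can be ordered. We then build an eigenfunction from the order, in the manner of Poincar\'e; J\"ager \cite{Jag09} used this construction on the torus under a hypothesis of bounded mean motion. For comparison, a general pseudo-rotation of the closed annulus only has arcs disjoint from any given finite number of their iterates \cite{BCLP04}. Section~2 collects the results we use. Theorem~\ref{main} is proved in Section~3, and the other two statements in Section~4.

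\section{Background and definitions}

\subsection{Recurrence, mixing and involutions}

\subsubsection{}\label{rec}
A homeomorphism is \emph{non-wandering} if every non-empty open set meets one of its positive iterates. On a surface this means that the recurrent points are dense. A point which is recurrent for $f$ is recurrent for each $f^m$, $m\geq1$, so the iterates of a non-wandering map are non-wandering. Area preserving maps of a compact surface are non-wandering.

\subsubsection{}\label{wm}
A homeomorphism $f$ of a compact metric space $\Lambda$ is \emph{transitive} if every non-empty open set has a positive iterate meeting any given non-empty open set. It is \emph{topologically weakly mixing} if $f\times f$ is transitive. This property passes to factors and to the iterates $f^m$ (see \cite{Fur67}). By Baire's theorem there is then a pair $(z,z')$ whose $\omega$-limit set under $f^m\times f^m$ is $\Lambda\times\Lambda$ for every $m\geq1$. We call it a \emph{generic pair}. The points $z$ and $z'$ are recurrent, and they are not periodic unless $\Lambda$ is a single point.

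\subsubsection{}\label{ker}
By the theorem of Ker\'ekj\'art\'o \cite{CK94}, a homeomorphism of $S^2$ of finite order is conjugate to an element of $O(3)$. If it preserves orientation and has three fixed points, it is the identity. By adding the two ends, we also see that an involution of an open annulus which reverses orientation and preserves the ends is conjugate to $(x,y)\mapsto(-x,y)$ on $\RR/\ZZ\times\RR$.

\subsubsection{}\label{collapse}
A homeomorphism of $D^2$ induces a homeomorphism of the sphere $D^2/\partial D^2$ which fixes the point $\infty$ corresponding to the boundary. We denote the two maps by the same letter.

\subsection{Annuli without fixed points}

An open disc is \emph{free} for a map if it is disjoint from its image.

\begin{thm}[Brouwer, Franks {\cite[Proposition 1.3]{Fra88}}]\label{franks}
Let $h$ be an orientation preserving homeomorphism of the plane. Let $B_0,\dots,B_m=B_0$, $m\geq1$, be free open discs, any two of which are equal or disjoint. If a positive iterate of $B_{i-1}$ meets $B_i$ for each $i\geq1$, then $h$ has a fixed point. In particular, $h$ has a fixed point as soon as it has a non-wandering point.
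\end{thm}

In the rest of this subsection, $h$ is a non-wandering, orientation preserving homeomorphism of $S^2$. An \emph{$h$-annulus} is an invariant open annulus $U\subset S^2$ which contains no fixed point of $h$. We write $\tilde U$ for its universal cover and $T$ for a generator of the deck group.

\subsubsection{}\label{ends}
\emph{The map $h$ preserves each end of an $h$-annulus $U$.} Indeed, its extension to the sphere obtained by adding the two ends has a fixed point, which must be an end. The lifts of $h|_U$ therefore commute with $T$.

\subsubsection{}\label{essential}
\emph{If $U'\subset U$ are $h$-annuli, then $U'$ is essential in $U$.} Otherwise one component $C$ of $S^2\setminus U'$ lies in $U$. Then $U'\cup C$ is an invariant open disc in $U$, and it contains a fixed point by Theorem~\ref{franks}. It follows that the union of a chain of $h$-annuli is an $h$-annulus. Hence every $h$-annulus lies in a maximal one.

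\subsubsection{}\label{sign}
Let $\tilde h$ be a lift of $h$ to the universal cover of an $h$-annulus $U$. Let $B\subset U$ be a free open disc and $\tilde B$ a lift of $B$. As $h$ is non-wandering, there are $n\geq1$ and $k\in\ZZ$ with
\[
\tilde h^n(\tilde B)\cap T^k(\tilde B)\neq\emptyset .
\]
The integer $k$ is not $0$, and its sign depends only on $B$: otherwise translates of $\tilde B$ would form a chain as in Theorem~\ref{franks}. A smaller disc has the same sign. Since $U$ is connected, all free discs have the same sign, which we denote by $\varepsilon(\tilde h)$. This argument is due to Franks \cite{Fra88}. If $\tilde g$ is a lift of a homeomorphism of $U$, with $\tilde gT=T^s\tilde g$ and $s=\pm1$, the definition gives
\begin{equation}\label{signrule}
\varepsilon(\tilde h^{-1})=-\varepsilon(\tilde h),\qquad
\varepsilon(\tilde g\tilde h\tilde g^{-1})=s\,\varepsilon(\tilde h).
\end{equation}

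\subsubsection{}\label{minus}
\emph{Let $U$ be an $h$-annulus with no fixed point of $h^2$, and let $g$ be a homeomorphism of $U$ with $ghg^{-1}=h^{-1}$. Then $g$ acts by $-1$ on $H_1(U)$.} If not, a lift $\tilde g$ commutes with $T$, and $\tilde g\tilde h\tilde g^{-1}=\tilde h^{-1}T^k$ for some $k$. Then $\tilde g$ conjugates the lift $\tilde h^2T^{-k}$ of $h^2$ to its inverse, contrary to \eqref{signrule}.

\subsection{Maps with entropy zero}

\begin{thm}[Le Calvez--Tal \cite{LT18}]\label{lt}
Let $h$ be a transitive, orientation preserving homeomorphism of $S^2$ with topological entropy zero. Then $S^2\setminus\Fix(h)$ is an annulus.
\end{thm}

\begin{thm}[Franks--Handel \cite{FH12}]\label{fh}
Let $h$ be a $C^\infty$ diffeomorphism of $S^2$ or $D^2$ which preserves orientation and area, and has infinite order and topological entropy zero. View $h$ as a map of the sphere. Then the maximal $h$-annuli are pairwise disjoint, and each recurrent point which is not fixed lies in one of them.
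\end{thm}

When $h$ has at least three periodic points on the sphere, this is contained in \cite[Theorem 1.2]{FH12}. In the other case $h$ has exactly two fixed points, by Theorem~\ref{franks}, and their complement is the only maximal $h$-annulus. Note that a homeomorphism which conjugates $h$ to $h$ or to $h^{-1}$ permutes the maximal $h$-annuli.

Finally, by Katok's theorem \cite{Kat80}, a $C^\infty$ diffeomorphism of $D^2$ with positive topological entropy has infinitely many hyperbolic periodic points in the interior.

\section{Proof of main theorem}

The eigenfunctions come from the following lemma, in which no assumption is made on entropy or regularity.

\begin{lem}\label{mainlemma}
Let $f$ be a non-wandering, orientation preserving homeomorphism of $S^2$, reversed by an involution $R$. Assume that $R$ reverses orientation, or that $R$ and $f$ have a common fixed point. Let $U_1\supset U_2\supset\cdots$ be open annuli, invariant under $f$ and $R$, such that $U_n$ contains no periodic point of period at most $2n$. Suppose that $X=\bigcap_nU_n$ contains a recurrent point. Then there are an irrational number $\alpha$ and a continuous map $H:X\to\RR/\ZZ$ such that $H\circ f=H+\alpha$.
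\end{lem}

\begin{proof}[Proof of Lemma~\ref{mainlemma}]
\emph{The line of symmetry.} By (\ref{minus}), $R$ acts by $-1$ on $H_1(U_n)$. Thus either it reverses orientation and preserves the ends of $U_n$, or it preserves orientation and exchanges them. A common fixed point of $R$ and $f$ lies in a component of $S^2\setminus U_n$, which is then preserved by $R$. So our hypothesis leaves only the first possibility, and (\ref{ker}) applies to $R|_{U_n}$ for every $n$.

Choose coordinates on $\tilde U_1=\RR^2$ in which $T(x,y)=(x+1,y)$ and $R$ lifts to $\rho(x,y)=(-x,y)$. Set
\[
L=\{x=0\},\qquad P=\{x>0\},\qquad Q=\{x<0\}.
\]
By (\ref{essential}), the preimage $\tilde U_n\subset\tilde U_1$ of $U_n$ is its universal cover. Let $L_n,P_n,Q_n$ be the intersections of $L,P,Q$ with $\tilde U_n$. The restriction of $\rho$ to $\tilde U_n$ is a lift of $R|_{U_n}$. In the coordinates given by (\ref{ker}) for $U_n$, all these lifts have the form $(x,y)\mapsto(k-x,y)$. Hence $L_n$ is a properly embedded line in the plane $\tilde U_n$, and $\rho$ exchanges its two sides. These sides are therefore $P_n$ and $Q_n$.

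Let $F$ be a lift of $f$ to $\tilde U_1$. It commutes with $T$ by (\ref{ends}). We have $\rho F\rho=F^{-1}T^k$ for some $k$, and conjugating once more by $\rho$ gives $F=FT^{-2k}$. So $k=0$. The abelian group $G$ generated by $F$ and $T$ preserves each $\tilde U_n$, and
\[
\rho g\rho=g^{-1}\qquad\text{for all }g\in G .
\]
Let $g=F^aT^b$ with $(a,b)\neq(0,0)$. We claim that
\begin{equation}\label{disjoint}
g(L_n)\cap L_n=\emptyset\qquad\text{for all }n\geq\max(1,|a|).
\end{equation}
This is clear when $a=0$. If $a\neq0$ and both $w$ and $g(w)$ lie in $L_n$, then
\[
g(w)=\rho g(w)=g^{-1}\rho(w)=g^{-1}(w).
\]
The projection of $w$ is then a fixed point of $f^{2a}$ in $U_n$, which is impossible.

\medskip
\emph{An order on $G$.} Since $g$ commutes with $T$, every $w\in\tilde U_n$ has $T^k(w)\in P_n\cap g(P_n)$ and $T^{-k}(w)\in Q_n\cap g(Q_n)$ for large $k$. In particular these two intersections are not empty. By \eqref{disjoint}, the line $g(L_n)$ lies in $P_n$ or in $Q_n$. In the first case the connected set $Q_n\cup L_n$ misses $g(L_n)$ and meets $g(Q_n)$, so it is contained in $g(Q_n)$. Taking complements in $\tilde U_n$, we obtain
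\begin{equation}\label{positive}
g(P_n\cup L_n)\subset P_n .
\end{equation}
In the second case the same argument gives \eqref{positive} for $g^{-1}$.

Call $g$ \emph{positive} if \eqref{positive} holds for some $n$; it then holds for all larger $n$. A product of positive elements is positive, the identity is not positive, and for $g\neq1$ one of $g,g^{-1}$ is positive. Thus $G$ is a totally ordered group, in which $T>1$. If $\tilde X\subset\tilde U_1$ is the preimage of $X$, we have
\begin{equation}\label{nested}
g<g'\quad\Longrightarrow\quad g'(\overline P)\cap\tilde X\subset g(P).
\end{equation}

Given $g\in G$, pick $w\in\tilde X\cap g(P)$. For large $k$ we have $w\notin T^k(P)$, and so $g\leq T^k$ by \eqref{nested}. Applying this also to $g^{-1}$, we see that every element of $G$ lies between two powers of $T$. We may therefore define
\[
\tau(g)=\lim_{j\to\infty}\frac{k_j}{j},\qquad\text{where }T^{k_j}\leq g^j<T^{k_j+1}.
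\]
The map $\tau:G\to\RR$ is a non-decreasing homomorphism with $\tau(T)=1$. In particular $\tau(g)<\tau(g')$ implies $g<g'$. Put $\alpha=\tau(F)$ and, for $w\in\tilde X$,
\[
\tilde H(w)=\sup\{\tau(g): g\in G,\ w\in g(P)\}.
\]
Write $x(w)$ for the first coordinate of $w$, and let $k$ be the integer with $k-1<x(w)\leq k$. Then $w\in T^{k-1}(P)$ and $w\notin T^k(P)$, so $k-1\leq\tilde H(w)\leq k$ by \eqref{nested}. Consequently, for $w\in\tilde X$ and $g\in G$,
\begin{equation}\label{bounded}
|\tilde H(w)-x(w)|\leq1,\qquad \tilde H(g(w))=\tilde H(w)+\tau(g).
\end{equation}

\medskip
\emph{The number $\alpha$ is irrational.} Suppose that $\alpha=b/a$ with $a\geq1$, and let $g=F^aT^{-b}$. Then $\tau(g)=0$. By \eqref{bounded}, the first coordinate is bounded along every $g$-orbit in $\tilde X$. Let $w$ be a lift of a recurrent point of $X$. This point is recurrent for $f^a$, so a subsequence of the forward $g$-orbit of $w$ converges to $T^k(w)$ for some $k$. Hence $T^k(w)$ is a non-wandering point of $g$ in the plane $\tilde U_a$. By Theorem~\ref{franks}, $g$ has a fixed point in $\tilde U_a$. Then $f^a$ has a fixed point in $U_a$, a contradiction.

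\medskip
\emph{Continuity.} We now know that $\tau(G)$ is dense in $\RR$. Let $w\in\tilde X$ and choose $g,g'\in G$ with
\[
\tau(g)<\tilde H(w)<\tau(g'),
\]
both values being as close to $\tilde H(w)$ as we wish. By the definition of $\tilde H$ and \eqref{nested}, we have $w\in g(P)$. We also have $w\notin g'(\overline P)$. Otherwise any $g''$ with $\tilde H(w)<\tau(g'')<\tau(g')$ would satisfy $w\in g''(P)$, which is absurd. So $g(P)\setminus g'(\overline P)$ is an open neighbourhood of $w$. At the points of $\tilde X$ in this neighbourhood, $\tau(g)\leq\tilde H\leq\tau(g')$, again by \eqref{nested}. Thus $\tilde H$ is continuous, and by \eqref{bounded} it descends to the required map $H$.
\end{proof}

We can now prove Theorem~\ref{main}. In case (1), put $\Lambda=M$. In both cases we suppose that $f$ is topologically weakly mixing on $\Lambda$ and that $\Lambda$ has more than one point, and we seek a contradiction. Replacing $f$ by $f^2$, we may assume that $f$ preserves orientation.

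If $M=D^2$, then $\Lambda$ is not contained in the boundary. Indeed, an orientation preserving homeomorphism of the circle either has only periodic recurrent points or is semi-conjugate to an irrational rotation, and both possibilities exclude weak mixing on $\Lambda$. We can therefore collapse the boundary as in (\ref{collapse}), and the image of $\Lambda$ still has more than one point. The maps $f$ and $R$ then have the common fixed point $\infty$. From now on we work on the sphere, where $f$ is non-wandering and $R$ satisfies the hypothesis of Lemma~\ref{mainlemma}.

Let $(z,z')$ be a generic pair for $f|_\Lambda$, and put $h_n=f^{(2n)!}$. We construct annuli $U_n$ as in Lemma~\ref{mainlemma} which contain $z$ and $z'$.

In case (1), each $h_n$ is transitive and has entropy zero. By Theorem~\ref{lt}, the set $U_n=S^2\setminus\Fix(h_n)$ is an annulus. These annuli decrease, are invariant under $f$ and $R$, and contain the non-periodic points $z$ and $z'$.

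In case (2), the point $z$ is recurrent and not periodic. So $h_n$ has infinite order, and by Theorem~\ref{fh} the point $z$ lies in a unique maximal $h_n$-annulus $U_n$. The $h_n$-orbits of $z$ and $z'$ are dense in $\Lambda$. Hence every $h_n$-annulus which meets $\Lambda$ contains both points. This applies to $U_n$ and to the maximal $h_n$-annuli $f(U_n)$ and $R(U_n)$, so that
\[
z'\in U_n,\qquad f(U_n)=R(U_n)=U_n .
\]
Moreover $U_{n+1}$ is invariant under $f$ and contains no fixed point of $h_n$. It is thus an $h_n$-annulus. By (\ref{essential}) it lies in a maximal one, which contains $z$ and is therefore $U_n$.

In both cases Lemma~\ref{mainlemma} gives a continuous map $H$, on an invariant set $X$ containing $z$ and $z'$, with $H\circ f=H+\alpha$ and $\alpha$ irrational. The function $(u,v)\mapsto H(v)-H(u)$ is continuous on $X\times X$ and constant along the orbit of $(z,z')$. This orbit accumulates on $(z,z)$ and on $(z,f(z))$, which belong to $X\times X$. The function takes the values $0$ and $\alpha$ at these points, a contradiction. \qed

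\section{Pseudo-rotations and examples}

\begin{proof}[Proof of Theorem~\ref{pseudo}]
Any homeomorphism which conjugates $f$ to $f^{-1}$ fixes $o$ and preserves $A$. Statement (1) follows from Lemma~\ref{mainlemma}, applied on $D^2/\partial D^2$ with $U_n=A$ for all $n$.

For (2), suppose that $g$ is a $C^\infty$ diffeomorphism with $gfg^{-1}=f^{-1}$. The absolute value of the Jacobian of $g$ is continuous and $f$-invariant, hence constant. So $g$ preserves area. The map $K=g^2$ preserves area and orientation, and commutes with $f$ and $g$. By (1), $g$ is not an involution, because $H(v)-H(u)$ would then be a non-constant continuous invariant function on the open set $A\times A$. Thus $K$ is not the identity.

The topological entropy of $K$ is zero. To see this, let $p$ be a hyperbolic periodic point of $K$, of period $m$. Consider the set of fixed points of $K^m$ at which $DK^m$ has the same trace as at $p$. This set is compact. Its points are hyperbolic, hence isolated, so it is finite. It is also invariant under $f$. Therefore $p$ is periodic for $f$, and $p=o$ if $p$ is an interior point. Katok's theorem gives the assertion.

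Next we find a $K$-annulus $U\subset A$ which is invariant under $f$ and $g$. If $K$ has no fixed point in $A$, we take $U=A$. Otherwise $K$ has at least three fixed points on the sphere, two of which are $o$ and $\infty$. It has infinite order by (\ref{ker}), and Theorem~\ref{fh} applies. Since the recurrent points of $K$ are dense, there is a maximal $K$-annulus $U$, necessarily contained in $A$. The map $f$ preserves area and permutes the pairwise disjoint maximal $K$-annuli, so $f^m(U)=U$ for some $m\geq1$. As $f^m$ is transitive, $U$ is dense. It is thus the only maximal $K$-annulus, and it is invariant under $f$ and $g$.

By (\ref{minus}) applied to $f$, a lift $\tilde g$ of $g|_U$ satisfies $\tilde gT=T^{-1}\tilde g$. The lift $\tilde K=\tilde g^2$ of $K|_U$ commutes with $\tilde g$. Then \eqref{signrule} gives $\varepsilon(\tilde K)=-\varepsilon(\tilde K)$, which is impossible.
\end{proof}

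\begin{proof}[Proof of Proposition~\ref{examples}]
We use the method of Anosov and Katok in the Baire category form of Fathi and Herman \cite{FHe77}. Let $S_t$ be the rotation through $2\pi t$ about the vertical axis. Let $R$ be the half-turn about a horizontal axis in case (1), and the reflection in a vertical plane in case (2). Then $RS_tR=S_{-t}$. Let $\mathcal O$ be the closure, in the group of $C^\infty$ diffeomorphisms, of the set of maps $hS_th^{-1}$, where $h$ preserves area and orientation and commutes with $R$. This is a Baire space. Its elements preserve area and are reversed by $R$, and the maps $hS_{p/q}h^{-1}$ with $p/q$ rational are dense in it.

For $\delta>0$, the condition that $\sup\|Df^q\|<e^{\delta q}$ for some $q\geq1$ is open. It holds for all the maps $hS_{p/q}h^{-1}$, and it bounds the topological entropy by $2\delta$. So a generic element of $\mathcal O$ has entropy zero.

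In case (1), let $V_1,V_2,W_1,W_2$ be non-empty open sets. The condition
\begin{equation}\label{visit}
f^n(V_i)\cap W_i\neq\emptyset\quad(i=1,2)\qquad\text{for some }n\geq1
\end{equation}
is open in $\mathcal O$. By Baire's theorem, applied to a countable basis of open sets, it is enough to approximate each $hS_{p/q}h^{-1}$ by maps satisfying \eqref{visit}. The finite group $\Gamma$ generated by $S_{1/q}$ and $R$ acts freely outside a finite set, whose complement is connected. Choose $x_i\in h^{-1}(V_i)$, $y_i\in h^{-1}(W_i)$, points $a_1,a_2$ and a number $t$ so that the eight points $x_i,y_i,a_i,S_t(a_i)$ lie in distinct free orbits of $\Gamma$. The flows of $\Gamma$-invariant Hamiltonians allow us to move one free orbit along a path while finitely many others stay fixed. So there is an area and orientation preserving diffeomorphism $k$, commuting with $\Gamma$, with
\[
k(a_i)=x_i,\qquad k(S_t(a_i))=y_i .
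\]
As the irrational number $\beta$ tends to $p/q$, the map $hkS_\beta(hk)^{-1}\in\mathcal O$ tends to $hS_{p/q}h^{-1}$. Its positive iterates accumulate on $hkS_t(hk)^{-1}$, which sends $h(x_i)$ to $h(y_i)$. It therefore satisfies \eqref{visit}.

In case (2) we argue in the same way, with one pair of open sets $V,W$, and with $n$ required to be a multiple of a given $m$. The set where $\Gamma$ acts freely now consists of $2q$ open lunes, which $\Gamma$ permutes simply transitively. Choose $x\in h^{-1}(V)$ and $y\in h^{-1}(W)$. Take $a$ on the equator in the lune of $x$, and $b=S_t(a)$ on the equator in the lune of $y$. We can arrange that these four points lie in distinct free orbits. A compactly supported area preserving diffeomorphism of one lune, extended to the others by $\Gamma$, then gives a map $k$ with $k(a)=x$ and $k(b)=y$. We conclude as before.
\end{proof}

\begin{rmk}
By \eqref{bounded}, a pseudo-rotation reversed by an involution has bounded mean motion. In coordinates on $A$ adapted to the symmetry,
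\[
|x(F^j(w))-x(w)-j\alpha|\leq2\qquad\text{for all }w\in\tilde A\text{ and }j\in\ZZ .
\]
Smoothness enters Theorem~\ref{main}(2) only through Theorem~\ref{fh}, so the statement holds for any non-wandering homeomorphism whose iterates satisfy the conclusion of that theorem. Our arguments say nothing about maps with metric entropy zero and positive topological entropy, nor about surfaces of positive genus. We also do not know whether Theorem~\ref{pseudo}(2) remains true for conjugacies which are only continuous.
\end{rmk}

\end{document}
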